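\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{alg}[theo]{Algorithm}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\title[Real Beauville surfaces and alternating groups]
{Real Beauville surfaces of prescribed type and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 20B30, 20D06, 30F50, 57M12}

\begin{document}

\begin{abstract}
We construct strongly real Beauville structures on $A_n$ with any two
hyperbolic types, provided that $n$ exceeds an absolute constant and that
each of the six prescribed orders occurs in a symmetric group of degree at
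most $n/12$. The constant $12$ is best possible. This makes a theorem of
Garion and Penegini uniform in the types, and shows that the surfaces can be
taken to be real. The proof cuts and pastes real branched covers of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Beauville surface} of unmixed type is a quotient $(C_1\times C_2)/G$.
Here the finite group $G$ acts faithfully on two curves of genus at least two
and freely on their product, and each map $C_i\to C_i/G$ is a cover of $\PP$
with three branch points. These rigid surfaces were defined by
Catanese~\cite{Cat}. Bauer, Catanese and Grunewald~\cite{BCG05,BCG06}
expressed their existence, and their behaviour under complex conjugation, in
terms of $G$.

\begin{defin}\label{def.beau}
An \emph{unmixed Beauville structure} for $G$ consists of two triples
$(x_i,y_i,z_i)$, $i=1,2$, such that:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
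\item $x_iy_iz_i=1$,
\item $x_i$ and $y_i$ generate $G$,
\item no non-trivial power of $x_1$, $y_1$ or $z_1$ is conjugate to a power
of $x_2$, $y_2$ or $z_2$.
\end{enumerate}
It is \emph{strongly real} if there are automorphisms $\phi_1,\phi_2$ of $G$,
equal modulo inner automorphisms, such that $\phi_i$ inverts $x_i$ and $y_i$.
\end{defin}

A strongly real structure gives a surface with an antiholomorphic involution.
The \emph{type} $\tau_i$ lists the orders of $x_i,y_i,z_i$, and it is
\emph{hyperbolic} if their reciprocals have sum less than $1$.

Garion and Penegini~\cite[Theorem 1.2]{GP} proved that, for two fixed
hyperbolic types, all but finitely many alternating groups have a Beauville
structure of these types. This had been conjectured in~\cite{BCG06}. Their
proof rests on the work of Liebeck and Shalev~\cite{LS} on Higman's
Conjecture, which was first proved by Everitt~\cite{Ev}. It does not say how
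the bound on $n$ depends on the types, or whether the surfaces can be real.

Both questions have been studied in special cases. Jones and Pierro~\cite{JP}
obtained the bound $n\ge589$ for $\tau_1=\tau_2=(2,3,7)$. For quotients of a
single triangle group $\Delta(p,q,r)$ with $p,q$ fixed, Everitt's method gives
a bound quadratic in $r$, and a linear bound for $p=3$ is given in~\cite{Lin}.
Fuertes and Gonz\'alez-Diez~\cite{FG} found strongly real structures on $A_n$
for $n\ge7$, with specially chosen types. See~\cite{Fa} for a survey.

Let $\nu(m)$ be the sum of the prime powers in the factorization of $m$. This
is the least degree of a permutation of order $m$. Let $M(\tau_1,\tau_2)$ be
the largest value of $\nu$ on the six entries of the types. The inequality
$n\ge M(\tau_1,\tau_2)$ is clearly necessary for a Beauville structure on
$A_n$. Our main result is the following.

\begin{theo}\label{thm.main}
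There are absolute constants $n_0$ and $c>0$ with the following property. Let
$\tau_1,\tau_2$ be any two hyperbolic types, and let
\[ n\ge\max\{n_0,\ 12\,M(\tau_1,\tau_2)\}. \]
Then $A_n$ admits a strongly real unmixed Beauville structure of type
$(\tau_1,\tau_2)$.

Moreover, for either sign $\epsilon$, one may require that $x_i$ and $y_i$ be
inverted by an involution $\sigma_i\in S_n$ of sign $\epsilon$, for $i=1,2$.
Such structures give at least $(n!)^c$ pairwise non-isomorphic surfaces.
\end{theo}

Since $\nu(m)\le m$, this covers all hyperbolic types with entries at most
$n/12$. It also covers entries which grow faster than any power of $n$.

One may ask whether the constant can be lowered, and whether every type of
Beauville structure on a large alternating group is the type of a strongly
real one. Both answers are negative.

\begin{theo}\label{thm.sharp}
\begin{enumerate}
\item Let $p\ge7$ be prime and $\tau_1=\tau_2=(2,3,p)$, so that
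$M(\tau_1,\tau_2)=p$. Then $A_{12p-1}$ has no unmixed Beauville structure of
this type, strongly real or not.
\item For every sufficiently large prime $n$ there is a type for which $A_n$
has unmixed Beauville structures, none of them strongly real.
\end{enumerate}
\end{theo}

We use the theorem of Liebeck and Shalev, and one of Boccara~\cite{Bo}, only to
produce covers of bounded degree. Many copies of these are then joined, in the
spirit of the coset diagrams of Higman, Conder~\cite{Co} and Everitt. Three
further ideas come from earlier work. Condition (iii) is checked by counting
fixed points, as in~\cite{GP}. Branching over a surface of positive genus is
prescribed by means of a commutator, as in~\cite{EKS}. The theorems of M.~Hall
and Jordan are combined to obtain alternating quotients, as in~\cite{Wi}.

Section~\ref{sect.geom} describes the operations on covers that we need, and
Section~\ref{sect.proofs} contains the proofs.

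\begin{rem}
The proof does not give values for $n_0$ and $c$. The constant $n_0$ cannot be
omitted, since $A_{167}$ has no generating triple of type $(2,3,7)$~\cite{Co}.
We do not classify the types which occur when $M\le n<12M$.
\end{rem}

\section{Geometrical Background on Real Covers}\label{sect.geom}

Fix three points $b_1,b_2,b_3$ on the real circle of $\PP$, and a real base
point between $b_1$ and $b_2$. The complement of the $b_i$ has fundamental
group $F=\langle g_1,g_2,g_3\mid g_1g_2g_3=1\rangle$, where $g_i$ goes around
$b_i$, and complex conjugation inverts $g_1$ and $g_2$.

A \emph{cover} is a closed surface $X$, possibly disconnected, with a covering
map to $\PP$ branched only over the $b_i$. We identify it with its fibre over
the base point, which is a finite right $F$-set, and we write $|X|$ for the
degree. The preimages of $b_i$ are the \emph{vertices of colour $i$}. They
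correspond to the cycles of $g_i$, and the \emph{degree} of a vertex is the
length of its cycle. A vertex of degree one is a \emph{port}. The preimage of
the real circle divides $X$ into $2|X|$ triangles, each with one vertex of each
colour. The number of vertices is
\begin{equation}\label{eq.RH}
V(X)=|X|+\chi(X).
\end{equation}
Hence $V(X)\equiv|X|\pmod2$, and $V(X)\le|X|+2$ if $X$ is connected.

\begin{defin}
A \emph{real cover} is a cover $X$ with an involution $\sigma$ lifting complex
conjugation. Equivalently, $\sigma$ is an involution of the fibre which inverts
$g_1$ and $g_2$. We write $e(X)$ for its number of fixed points on the fibre.
\end{defin}

Thus $e(X)\equiv|X|\pmod2$, and $\sigma$ has sign $(-1)^{(|X|-e(X))/2}$. Any
cover $X$ has a mirror image $\bar X$, and $X\sqcup\bar X$ is real with $e=0$.

An edge with no end of colour $i$ lies in two triangles. The path across this
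edge joining their vertices of colour $i$ is an \emph{arc of colour $i$}. We
direct it from the triangle over the upper half-plane to the other one. The
arcs of colour $i$ are the lifts of a single path in $\PP$, and their interiors
are disjoint. The mirror image of an arc $v\to v'$ is an arc
$\sigma v'\to\sigma v$. An arc is a \emph{loop} if its ends coincide, and a
\emph{domino} otherwise. The \emph{weight} of a domino is the sum of the
degrees of its ends. A vertex of degree $d$ has $d$ incoming and $d$ outgoing
arcs. So in a connected cover the arcs of one colour form a strongly connected
directed graph.

Consider two lifts of the same path in $\PP$ whose interiors are embedded,
disjoint and free of vertices. To \emph{splice} them is to slit the surface
along both and reglue the sides crosswise. The result is a cover of the same
degree, containing two new lifts of the path, the \emph{seams}. Disjoint simple
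closed curves lifting the same closed path are spliced in the same way.

\begin{lem}\label{lem.splice}
\begin{enumerate}
\item Splicing closed curves which avoid the vertices changes no vertex.
\item Let $v,v',v''$ be distinct vertices of one colour. Splice two arcs
$v'\to v$ and $v\to v''$, or a loop at $v$ and a domino $v'\to v''$. Then the
three vertices fuse into one, their degrees add up, and both seams are loops.
The other vertices keep their degrees.
\item In a real cover, perform a splice together with its mirror image, the
four paths having disjoint interiors, or splice an arc with its mirror image,
if these are distinct. Then the result is real, with the same value of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. In (2), each pair of corresponding ends multiplies the local
monodromy by a transposition, and each of the two transpositions in turn joins
two different cycles. In (3), $\sigma$ respects the new gluing and maps no seam
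to itself, so it acquires no new fixed point on a seam.
\end{proof}

Now let $T$ be a connected cover with some \emph{marked} vertices. A \emph{cut
system} on $T$ consists of the following oriented \emph{cuts}:
\begin{itemize}
\item one path, called a \emph{leg}, from a common point to each marked vertex;
\item two closed curves $a,b$ through that point, spanning a handle;
\item five simple closed curves $\ga_0,\dots,\ga_4$.
\end{itemize}
The cuts are otherwise disjoint, they avoid the fibre and the unmarked
vertices, and their complement is connected. Let $\Phi$ be the group generated
by the cuts, with the single relation read around the common point. This
relation equates the product of the legs with $[a,b]$. A path in $T$ has a
\emph{crossing word} in $\Phi$, which records the cuts it crosses. Every
element of $\Phi$ is the crossing word of a closed path at any given point.

A homomorphism $\rho\colon\Phi\to S_D$ defines a cover $Y\to T$. Take $D$
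copies of $T$, the \emph{sheets}, slit them along the cuts, and reglue them
along each cut by the corresponding permutation. An unmarked vertex has $D$
preimages of the same degree. Over a marked vertex of degree $d$ there is one
vertex of degree $dk$ for each $k$-cycle of the permutation of its leg. Every
even permutation is a commutator in $S_D$~\cite{Or}. Therefore \emph{the
permutations of the $\ga_j$ and of the legs can be prescribed freely, provided
that those of the legs have even product}. The same construction can be made
with closed cuts alone.

\section{Strongly Real Beauville Structures for $A_n$}\label{sect.proofs}

\subsection{Theoretical Background -- Covers and Primitive Groups}

The first statement is a special case of \cite[Theorem 1.9]{LS}.

\begin{theo}[Liebeck--Shalev]\label{thm.LS}
Let $(m_1,m_2,m_3)$ be hyperbolic. For every sufficiently large
$N\equiv1\pmod{2m_1m_2m_3}$ there is a cover with monodromy group $A_N$ in
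which $g_i$ has cycle-shape $(m_i^{(N-1)/m_i},1)$.
\end{theo}

\begin{theo}[Boccara~\cite{Bo}; see also {\cite[\S1]{SX}}]\label{thm.Bo}
Consider three partitions of $N$, one of which has exactly one part greater
than $1$. If the total number of parts is at most $N$ and congruent to $N$
modulo $2$, then they are the cycle-shapes of a connected cover.
\end{theo}

\begin{theo}[Jordan; Jones~\cite{Jo}]\label{thm.Jo}
A primitive group of degree $N$ contains $A_N$ if it contains a cycle of prime
length with at least three fixed points. The same holds if it contains a cycle
with exactly two fixed points and $N-1$ is not a prime power.
\end{theo}

We also use two classical facts. A non-trivial element of a free group of
finite rank belongs to a basis of some subgroup of finite index~\cite{Ha}. The
proportion of pairs which generate $S_D$ tends to $3/4$~\cite{Di}.

\subsection{Choosing the Cycles}\label{sect.choose}

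Suppose that Theorem~\ref{thm.main} is false. Then for each $j$ there is a
counterexample to it with $n_0=j$ and $c=1/j$. We work along this sequence of
counterexamples and pass to subsequences freely. All limits and implied
constants refer to the sequence. It suffices to prove the conclusion along a
subsequence, for some $c>0$.

We may assume that $\epsilon$ and $n\bmod4$ are constant, and that each of the
six entries is either constant (\emph{small}) or tends to infinity
(\emph{large}). The \emph{factors} of an entry are the prime powers in its
factorization. For a large entry the greatest factor $q$ tends to infinity. We
may assume that its parity is constant, and we say accordingly that the entry
is of \emph{odd kind} or of \emph{even kind}.

If $g$ has order $m$ and $\ell$ is a prime dividing $m$, let $s_\ell(g)$ be the
number of points moved by $g^{m/\ell}$. This is the total length of the cycles
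of $g$ whose length is divisible by the $\ell$-part of $m$. Condition (iii) of
Definition~\ref{def.beau} holds if
\begin{equation}\label{eq.disj}
s_\ell(g)\ne s_\ell(g')
\end{equation}
for all $g$ in the first triple, $g'$ in the second, and primes $\ell$ dividing
both orders.

\begin{alg}\label{alg}
\emph{Choosing, for each large entry and each of its factors $r$, the number
$k(r)$ of cycles of length $r$.}

{\bf Step 1:} Ordering the entries.

Treat the large entries of the two types alternately, for as long as both types
have any left. The $j$-th large entry $m$ of a type is then preceded by $h\le j$
entries of the other type. Call a value of $k(r)$ \emph{admissible} if $rk(r)$
differs from the numbers already chosen in this way, for the same prime, for
those $h$ entries. At most $h\le3$ values are not admissible.

{\bf Step 2:} Cycles which come in pairs.

For each factor $r$ of $m$, except for $q$ when $q$ is odd, choose an admissible
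$k(r)\in\{2,4,6,8\}$. These cycles occupy at most $8\nu(m)\le2n/3$ points.

{\bf Step 3:} The greatest factor, when it is odd.

Put $b=0$ if $m$ is the only large entry of its type, and $b=\sqrt n$ otherwise.
Let $k(q)$ be the greatest admissible value for which
\[ f:=n-\sum_r rk(r)\ge b. \]
Step 2 leaves at least $n-8(\nu(m)-q)\ge\max\{12q,n/3\}$ points. Hence
$k(q)\ge11-h$. In particular $k(q)\ge8$, and $k(q)\ge10$ for the first large
entry of a type. Also
\[ f<b+(h+1)q\le (h+1)n/12+o(n). \]
If $b=0$, then $h\le1$, and for some $0\le t<q$ we have $f\le q+t$ and
$n\ge12q+t$. So in this case $f<2n/13$.
\end{alg}

From now on let $(m_1,m_2,m_3)$ be one of the two types. We apply the words
small, large and kind to the corresponding colours. For a colour $i$ of odd kind
we may assume that $k(q)\bmod2$ is constant and that $f/n$ has a limit
$\theta_i$. For a colour of even kind put $\theta_i=0$. Then
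\begin{equation}\label{eq.slack}
\sum_{i\text{ small}}\frac1{m_i}+\sum_{i\text{ large}}\theta_i<1 .
\end{equation}
With no large entry this is hyperbolicity. With one, two or three large entries
the left side is at most, respectively,
\[ \frac56+\frac2{13},\qquad \frac12+\frac{2+3}{12},\qquad \frac{2+3+4}{12}. \]

The main work is to prove the following statement.

\begin{prop}\label{prop.main}
Fix an integer $e_0\equiv n\pmod2$. For each $n$ and each small colour, let a
set of forbidden integers be given, of bounded size. Then, along a subsequence
and for some $c>0$, there are at least $(n!)^c$ real covers $Z$ of degree $n$,
pairwise non-isomorphic as $F$-sets and all with the same cycle-shapes, such
that:
\begin{enumerate}
\item the monodromy group is $A_n$, and $e(Z)\equiv e_0\pmod4$;
\item $g_i$ has order $m_i$;
\item if $i$ is large and $r$ is the $\ell$-part of $m_i$, then
$s_\ell(g_i)=rk(r)$;
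\item if $i$ is small, then no $s_\ell(g_i)$ is forbidden.
\end{enumerate}
\end{prop}

We build $Z$ from covers of three sorts, all of bounded degree. A real
\emph{core} carries the fixed points of $\sigma$. Many \emph{blocks} supply the
right proportions of ports. A cover of a \emph{tile} corrects all the cycle
lengths and forces the monodromy group to be $A_n$. The blocks and the cover of
the tile are used together with their mirror images.

\subsection{The Tile}

\begin{lem}\label{lem.tile}
Given $N_0$, there is a cover $T$ of odd degree $N>N_0$, with
$N\equiv1\pmod{N_0}$, genus at least $25$ and monodromy group $A_N$, such that:
\begin{enumerate}
\item a small colour $i$ has one port $p_i$, and its other vertices have degree
$m_i$;
\item a large colour $i$ has a vertex $v_i$ of degree $N-2$, two ports
$p_i,p_i'$, and two distinguished arcs $p_i'\to v_i\to p_i$;
\item distinguished arcs of different colours are disjoint.
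\end{enumerate}
\end{lem}

\begin{proof}
By Dirichlet's Theorem, choose $N$ large with $N-2$ prime and $N-1$ divisible
by $6N_0\prod_{i\text{ small}}m_i$. If no colour is large, apply
Theorem~\ref{thm.LS}.

If one colour $i$ is large, apply Theorem~\ref{thm.Bo}, using~\eqref{eq.slack}.
A port has one incoming and one outgoing arc. So, by strong connectivity, the
two ports of colour $i$ can be named in such a way that arcs
$p_i'\to v_i\to p_i$ exist.

In the other cases we insert ports. Splicing an edge with the corresponding
edge of the cover of degree one raises the degrees of its ends by one, and
creates a port of the third colour. This port is joined by one incoming and one
outgoing arc to the vertices opposite to the edge. These arcs lie in the two
triangles at the edge and the two new triangles.

If only colour $1$ is small, use Theorem~\ref{thm.Bo} in degree $N-4$. Take
$g_2,g_3$ to be full cycles, and give $g_1$ four cycles of length $m_1-1$, one
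further fixed point, and cycles of length $m_1$ otherwise. At each of the four
vertices of degree $m_1-1$ insert a port, two of colour $2$ and two of
colour~$3$.

If all colours are large, start from $\mathbb Z/(N-6)$, with $g_1$ and $g_2$
both adding $1$. Insert two ports of each colour, at six edges no two of which
lie in a common triangle. In both cases (1)--(3) follow.

The genus is large by~\eqref{eq.RH}. When some colour is large, the monodromy
group is transitive and contains a cycle of prime length $N-2>N/2$, so it is
primitive. Its generators are even, so it is $A_N$ by Theorem~\ref{thm.Jo}.
\end{proof}

Mark the vertices $p_i,p_i',v_i$, and fix a point $\al$ of the fibre of $T$. A
cut system on $T$ gives a mirror cut system on $\bar T$.

\begin{lem}\label{lem.word}
There are a cut system on $T$, avoiding the interiors of the distinguished arcs,
and an element $u\in F$ acting trivially on $T\sqcup\bar T$, such that:
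\begin{enumerate}
\item at each point of the fibre of $T\sqcup\bar T$ other than $\al$, the lift
of $u$ has trivial crossing word;
\item the crossing word $\omega$ of the lift at $\al$ becomes trivial when
$\ga_3,\ga_4$ are set equal to $1$;
\item the word $\omega'$ in the free group $\langle\ga_3,\ga_4\rangle$, obtained
from $\omega$ by setting all other cuts equal to $1$, is non-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1:} The cuts.

A closed curve avoiding the vertices defines an element of $F$ up to conjugacy.
We first choose $\ga_1,\ga_2$ so that one of them acts non-trivially on $T$ and
one of them acts non-trivially on $\bar T$. If colour $i$ is small, sliding a
curve across $p_i$ multiplies its element by a conjugate of $g_i^{\pm1}$, which
acts non-trivially on both covers. So we start with any two disjoint curves with
connected complement, away from the distinguished arcs, and slide them if
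necessary. If all colours are large, take for $\ga_1$ a lift of $g_1g_2^{-1}$
away from the inserted ports. It is a simple closed curve following two edges
between the vertices of colours $1$ and $2$ of the initial cyclic cover. It does
not separate, because that cover has only one vertex of colour $3$. It acts
non-trivially on $T$ and $\bar T$, because $g_1\ne g_2$ there.

Let $g$ be the genus of $T$. Choose the remaining cuts, except $\ga_3$, so as to
leave free a subsurface of genus $g-5$ with one boundary component. If
$T\not\cong\bar T$, let $\ga_3$ be any non-separating simple curve in it.

If $T\cong\bar T$, the isomorphism is unique, since $T$ has no automorphisms. It
gives an orientation-reversing involution $\kappa$ of $T$, whose eigenspaces
$H^\pm$ in $H_1(T,\mathbb Q)$ have dimension $g$. Let $W$ be spanned by
$a,b,\ga_0,\ga_1,\ga_2,\ga_4$ and their images under $\kappa$. Then
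$\dim(W+H^\pm)\le g+12<2(g-5)$. Primitive homology classes of the subsurface
are represented by simple curves, so we can choose $\ga_3$ in it with class
outside $W+H^+$ and $W+H^-$. Modulo $W$, the class of $\ga_3$ is then not a
multiple of that of $\kappa\ga_3$. Hence $\ga_3$ is not rationally homologous to
a cycle carried by the images of the cuts under $\kappa$. By duality,
\begin{equation}\label{eq.dual}
\begin{gathered}
\text{some closed path at $\al$ avoids the images of the cuts under $\kappa$}\\
\text{and has non-zero intersection number with $\ga_3$.}
\end{gathered}
\end{equation}

{\bf Step 2:} One point at a time.

Let $K$ be the kernel of the action of $F$ on $T\sqcup\bar T$. For a point $\be$
of the fibre, let $F_\be$ be its stabilizer, and let $R_\be\trianglelefteq F_\be$
consist of the elements whose lift at $\be$ has trivial crossing word. For
$\be\in T$ let $\iota_\be\colon F_\be\to\mathbb Z$ be the intersection number of
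the lift with $\ga_3$. We claim that $\iota_\al$ is non-zero on $K\cap R_\be$
for every $\be\ne\al$ in $T\sqcup\bar T$.

If $F_\be=F_\al$, then $\be\in\bar T$, and an isomorphism $\bar T\to T$ takes
$\be$ to $\al$. A power of the path in~\eqref{eq.dual} proves the claim.

Otherwise the image of $F_\be$ in the monodromy group $A_N$ of $T$, which has
index at most $N$, is either $A_N$ or the stabilizer of a point other than
$\al$. This image is simple. By the choice of $\ga_1$ and $\ga_2$, the normal
subgroup $R_\be$ acts non-trivially on $T$, so it has the same image. Thus some
$h\in R_\be$ moves $\al$.

Now $\iota_\al$ is non-zero on $K$, which has finite index in $F_\al$. On the
other hand $\sum_{\be'\in T}\iota_{\be'}$ vanishes on $K$, since the full
preimage of a closed path in $\PP$ is null-homologous. So the $\iota_{\be'}$ do
not all agree on $K$. By $2$-transitivity there is $u_1\in K$ with
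$\iota_\al(u_1)\ne\iota_{\al h}(u_1)$. The element $u_1^{-1}hu_1h^{-1}$ lies in
$K\cap R_\be$, and it proves the claim.

{\bf Step 3:} All points together.

Let $\psi\colon F_\al\to\langle\ga_3,\ga_4\rangle$ be the crossing word with all
other cuts set equal to $1$. By Step 2, the groups $\psi(K\cap R_\be)$,
$\be\ne\al$, are non-trivial normal subgroups of the non-abelian free group
$\psi(K)$. Two such subgroups have a non-trivial commutator. Taking iterated
commutators, we find $u_2\in K\cap\bigcap_{\be\ne\al}R_\be$ with
$\psi(u_2)\ne1$. This intersection is normalized by $F_\al$. One of
$\ga_3,\ga_4$ does not commute with $\psi(u_2)$. Choose $h\in F_\al$ with this
cut as its crossing word, and put $u=[u_2,h]$.
\end{proof}

\subsection{The Blocks}

Assume here that some colour is large, and put
$\mu=1-\sum_{i\text{ small}}1/m_i$. A \emph{block} is a connected cover with one
chosen domino of each large colour, subject to the following conditions. These
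dominoes are disjoint. All other vertices of large colours are ports, called
\emph{free ports}. All vertices of a small colour $i$ have degree $m_i$.

\begin{lem}\label{lem.block}
There is a block without free ports. For every large colour $j$ and every
$0<\xi<\mu$, there are blocks whose free ports all have colour $j$, and in which
the ratio of their number to the degree is arbitrarily close to $\xi$.
\end{lem}

\begin{proof}
Allow $\xi=0$. Let $N'$ be a large multiple of $2\prod_{i\text{ small}}m_i$, and
put $t=2\lfloor\xi N'/2\rfloor+1$. Theorem~\ref{thm.Bo} gives a connected cover
with shape $(m_i^{N'/m_i})$ in the small colours, $(N'-t,1^t)$ in colour $j$,
and $(N'-1,1)$ in the other large colours. In each large colour choose an arc
from the vertex which is not a port to a port.

To make these dominoes disjoint, pass to a cyclic cover of degree $5$ with local
monodromies $+1$ and $-1$ at the two ends of each of them, and unbranched
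elsewhere. Each domino has five lifts, all with the same two ends. An arc meets
at most two arcs of another given colour, so disjoint lifts can be chosen one
after another. The required ratio is $(t-1)/N'$.
\end{proof}

When some colour is large, fix a block $B_0$ without free ports. Then fix $T$ by
Lemma~\ref{lem.tile} with $N_0=|B_0|$, and its cuts by Lemma~\ref{lem.word}.

\subsection{The Core}\label{sect.core}

Put $w_i=m_i$ for a small colour, $w_i=7$ for a colour of odd kind, and $w_i=8$
for a colour of even kind. We construct a non-empty real cover $C$, the
\emph{core}, with the following properties:
\begin{itemize}
\item $e(C)\equiv e_0\pmod 4$, and so $|C|\equiv n\pmod2$;
\item in each colour the number of vertices of even degree is even;
\item if colour $i$ is not of odd kind, then its degrees divide $w_i$.
\end{itemize}

\medskip
{\bf Case I: some colour is of odd kind.}

A connected bipartite graph on the sphere, symmetric about the real axis,
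defines a real cover. Its edges form the fibre, and its faces are the vertices
of the third colour. Let $i$ be a colour of odd kind. To a word of odd length
$L$ in the letters $1,2$ we attach such a graph, with faces of colour $i$.

Place $L+1$ vertices on the real axis, alternately of the other two colours,
starting with a colour $j$ with $w_j$ even if there is one. Join consecutive
vertices by one real edge or by two conjugate edges, according to the letters
of the word. Call a real vertex of colour $j$ \emph{full} if its valency is
congruent to $w_j$ modulo $2$. At each full vertex add conjugate pairs of
pendant edges in the outer face, until its valency is $w_j$. The outer face has
odd degree, and each letter $2$ gives a port of colour $i$.

Define real covers $O_i$ and $E_i$ by the following words.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
parities of the $w_j$, $j\ne i$ & $O_i$ & $E_i$\\
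\hline\hline
odd, odd & $1$ & $121$\\
even, odd & $1$ & $211$\\
even, even & $11111$ & $2\ \sqcup\ 111\ \sqcup\ 11111$\\
\hline
\end{tabular}
\end{center}
The following properties are read off from the table.
\begin{itemize}
\item No initial valency exceeds $w_j$, and the real vertices of the graphs
which are not full are ports.
\item Every component has pendant edges. In the last row this holds because the
two numbers $w_j$ are not both $2$.
\item $|O_i|$ is odd and $|E_i|$ is even. In both covers, each colour has an
even number of vertices of even degree.
\item In colour $i$, the cover $O_i$ has one outer face and no port, while $E_i$
has one port and one outer face (three in the last row).
\item A colour $j\ne i$ with $w_j$ odd has one full vertex in $O_i$ and two in
$E_i$.
\end{itemize}

Call the outer faces, and the full vertices of colours of odd kind, \emph{hubs}.
The two triangles at a pendant edge contain a loop at the outer face, and also a
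loop at the vertex to which the edge is attached. A full vertex of degree $7$
has at least two pendant edges in the upper half-plane. So, using different
pendant edges, we can give each hub a loop, in such a way that these loops and
their mirror images have disjoint interiors.

Let $C$ consist of $t$ copies of one of the $O_i$, and of one copy of $E_i$ for
each $i$ in a set $I$ of colours of odd kind. Take $t\equiv n\pmod2$. Adding
$E_i$ changes the parity of the number of hubs in colour $i$ only. So we can
choose $I$ such that each colour of odd kind has a number of hubs congruent to
its $k(q)$ modulo $2$. Since $e(O_i)$ is odd, we can then choose $0\le t\le3$
with $e(C)\equiv e_0\pmod4$. If this leaves $C$ empty, take $t=4$.

Every component of $C$ contains a hub, and each colour has at most $8$ hubs. In
a colour of odd kind all degrees are odd, so the number of ports is congruent to
$n-k(q)\equiv f\pmod2$. This number is also at most $f$. Indeed, either
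$f\ge\sqrt n$, or this is the only large colour and it has at most one port.

\medskip
In the other two cases no colour is of odd kind, and $(w_1,w_2,w_3)$ is
hyperbolic.

\begin{lem}\label{lem.odd}
There is a connected real cover $O$ of odd degree, on which each $g_i$ is an
even permutation of order dividing $w_i$, and which contains:
\begin{enumerate}
\item a subsurface $U$ of genus $2$ with one boundary component, disjoint from
$\sigma U$;
\item in any given colour, a domino whose ends and their mirror images are four
distinct vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta^*$ be the group generated by the reflections in a hyperbolic
triangle with angles $\pi/w_i$. Let $\Lambda$ be an orientable surface group
which is normal and of finite index in $\Delta^*$, and put $Q=\Delta^*/\Lambda$.
Take a large prime $\ell\equiv1\pmod{2|Q|}$, and put
$O=\Lambda/[\Lambda,\Lambda]\Lambda^\ell$. The group $Q$ acts faithfully on this
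homology group: orientation-preserving elements do so by Serre's Lemma, and the
others negate the intersection form. By the Schur--Zassenhaus Theorem,
$\Delta^*$ maps onto $O\rtimes Q$, and so it acts on $O$ by affine maps. This
makes $O$ a connected real cover of odd degree.

The sign of an affine map is the Legendre symbol of its determinant. Here the
determinants have order dividing $(\ell-1)/2$, so the $g_i$ are even.

An affine map other than the identity fixes at most $|O|/\ell$ points. Hence
$\chi(O)/|O|$ tends to $\sum1/w_i-1<0$ as $\ell\to\infty$, while $\sigma$ fixes
at most $3|O|/\ell$ edges. So the surface $O/\sigma$, with its boundary circles
capped, has very negative Euler characteristic. It therefore contains an
orientable subsurface of genus $2$ away from the caps, and this lifts to
give~(1).

Each coincidence among the four vertices in (2) forces the point corresponding
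to the arc to be fixed by one of boundedly many elements of $\Delta^*$. These
elements either reverse orientation or lie in a coset $g_j\langle g_i\rangle$
with $j\ne i$, up to conjugacy and inversion. None of them acts trivially,
because the monodromy group is not cyclic. So most arcs satisfy (2).
\end{proof}

{\bf Case II: some colour is large, and none is of odd kind.}

Let $C$ consist of $t$ copies of $O$, where $1\le t\le4$ and
$te(O)\equiv e_0\pmod4$. Fix one large colour, and choose in each copy a domino
of this colour as in Lemma~\ref{lem.odd}(2).

\medskip
{\bf Case III: all colours are small.}

Fix $T$ by Lemma~\ref{lem.tile} with $N_0=|O|$, and its cuts by
Lemma~\ref{lem.word}. We may assume that $n\bmod N$ is constant. Let
$\eta\subset T$ be a simple closed curve which crosses $\ga_1$ once and crosses
no other cut. In $U$ choose disjoint simple closed curves $c_1,c_2$ with
connected complement, and a simple closed curve $\eta'$ which crosses $c_2$ once
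and misses $c_1$. All these curves avoid the vertices and are in general
position.

There is a connected cover $P$ of both $T$ and $O$, with degrees dividing the
$m_i$, in which some component of the preimage of $\eta$ is disjoint from some
component of the preimage of $\eta'$. To see this, take a component of the fibre
product of $T$ and $O$, and any two such curves in it. Its genus is at least
$2$, so it has unramified cyclic covers of any degree to which both curves lift
with degree one. Once the degree exceeds their number of crossings, two of the
lifts are disjoint. Let the two chosen curves in $P$ have degrees $k$ over
$\eta$ and $k'$ over $\eta'$.

Form a $d$-sheeted cover $O_d$ of $O$. Use the cycle $(1,\dots,d)$ on the cuts
$c_1,\sigma c_1$ and the cycle $(1,\dots,k')$ on $c_2,\sigma c_2$,
symmetrically. It is connected and real, with $e(O_d)=de(O)$. Its first $k'$
sheets contain a curve of degree $k'$ over $\eta'$. Splice this curve with the
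corresponding curve of $P$, and splice its mirror image with that of $\bar P$.
The result is $C$. Choose $d$ so that
\[ de(O)\equiv e_0\pmod4,\qquad |C|=d|O|+2|P|\equiv n\pmod N . \]

We impose one more condition on $d$. A point stabilizer of $O$ has index less
than $N$ in $F$, so it maps onto the monodromy group $A_N$ of $T$. So does its
commutator subgroup. Choose finitely many elements of the commutator subgroup
whose images generate $A_N$. Their lifts have intersection number zero with
$c_1$ and $\sigma c_1$. We take $d$ so large that their lifts, starting in a
middle sheet of $O_d$, close up without entering the first $k'$ sheets. Thus
\begin{equation}\label{eq.kill}
\begin{gathered}
\text{these elements have a common fixed point in $C$, by way of}\\
\text{paths avoiding $P$ and $\bar P$, but they have none in $T$.}
\end{gathered}
\end{equation}

\subsection{Assembling the Cover}\label{sect.assemble}

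Put $n'=(n-|C|)/2$.

\medskip
{\bf Step 1:} The cycle lengths of one half.

For each colour we make a list of positive integers, its \emph{parts}, with sum
$n'$.

For a small colour, take an even number $t$ of parts $m_i$, and boundedly many
parts $1$. In the final cover each $s_\ell(g_i)$ will be $2tm_i$ plus a constant
coming from $C$. So $t$ can be chosen to avoid the forbidden values.

For a colour of odd kind with $t$ hubs, take $k(r)/2$ parts $r$ for each factor
$r\ne q$, and $(k(q)-t)/2$ parts $q$. For each hub, of degree $d$ say, take a
\emph{half part} $(q-d)/2$. Complete the list with parts $1$. This is possible
because $C$ has at most $f$ ports of this colour.

For a colour of even kind, take $k(r)/2$ parts $r$ for each factor $r$. If $C$
has chosen dominoes of this colour, lower one part $q$ by their total weight.
Complete the list with parts equal to a power of $2$ between $\sqrt q/2$ and
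$\sqrt q$, and fewer than $\sqrt q$ parts $1$.

In Case II we replace, if necessary, one of these last powers of $2$ by its two
halves, so that the total number of parts in the three lists is congruent to
$n'$ modulo $2$. In Case III this congruence already holds.

Call a part of a large colour \emph{long} if it is at least $q^{1/3}$. There are
$o(n)$ long parts, and the other parts greater than $1$ have sum
$O(q^{2/3})=o(n)$. So a large colour $i$ has $\theta_in'+o(n)$ parts $1$, and
its long parts have sum $(1-\theta_i)n'+o(n)$.

\medskip
{\bf Step 2:} The blocks and the number of sheets.

In Case III use no blocks, and put $D=n'/N$. Otherwise fix a small $\delta>0$.
Put $\xi_i=(\theta_i-\delta/(2N))/(1-\delta)$ if $\theta_i>0$, and $\xi_i=0$ if
$\theta_i=0$. By~\eqref{eq.slack} we may assume that all $\xi_i\ge0$ and that
$\xi=\sum\xi_i<\mu$. Mix the blocks given by Lemma~\ref{lem.block} for this
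$\xi$, giving those of colour $j$ the share $\xi_j/\xi$ of the total degree. If
$\xi=0$, use $B_0$. Then add fewer than $N$ copies of $B_0$, whose degree is
prime to $N$. In this way we get a family of blocks of bounded degree and of
total degree $n'-DN$, where $D=\delta n'/N+O(1)$ is an integer. The number
$f_i$ of their free ports of colour $i$ satisfies
\[ |f_i-(\theta_in'-D/2)|\le D/4\ \text{ if }\theta_i>0,
\qquad f_i=0\ \text{ if }\theta_i=0 . \]
In particular the list of colour $i$ has at least $f_i$ parts $1$. In all three
cases, $D/n$ is bounded away from zero.

\medskip
{\bf Step 3:} Distribution among the long parts.

Fix a large colour $i$. Consider its dominoes in the blocks, together with $D$
tokens of weight $N-1$. Their total weight is
\[ n'-D-f_i\le(1-\theta_i)n'-D/4 . \]
Give each long part two tokens. Then distribute the remaining objects one at a
time, so that each long part exceeds the weight it has received by a
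\emph{remainder} of at least $2$. This process cannot get stuck. If it did,
every remainder would be bounded, and the weight already distributed would be
$(1-\theta_i)n'-o(n)$.

The remainders and the parts which are not long, less $f_i$ parts $1$, form a
partition $\pi_i$ of $D$. For a small colour, let $\pi_i$ be the partition of
$D$ left after deleting $(n'-D)/m_i$ parts $m_i$ from the list. The deleted
parts will be supplied by the blocks and by the unmarked vertices of $D$ copies
of $T$.

\medskip
{\bf Step 4:} The cover of the tile.

Give the leg at $p_i$ a permutation of $\{1,\dots,D\}$ of shape $\pi_i$. For $i$
large, give the legs at $v_i$ and $p_i'$ one and the same permutation. It has a
cycle for each long part, whose length is the number of tokens of that part.
Each long part thus owns three cycles, one on each leg of its colour. We label
the sheets so that these three cycles have a common sheet, which we call
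\emph{exceptional}.

The product of the leg permutations must be even. In Case I, if it is odd, split
each of the three cycles of one half part into two. This changes the parity, and
that half part now owns two triples of cycles, each with its own exceptional
sheet.

In Cases II and III the product is already even. Indeed, the prescribed cover of
$T$ would have
\[ V=D\,V(T)-\sum_{\text{legs}}(D-\text{number of cycles}) \]
vertices. Each part accounts for an odd number of vertices of this cover and of
the blocks. So the total number of these vertices is congruent to $n'$ modulo
$2$. By~\eqref{eq.RH} for the blocks and for $T$, we get
$V\equiv DN\equiv D\,V(T)\pmod 2$, as required.

In Case III declare any $k$ sheets to be exceptional. In every case there are
$o(n)$ exceptional sheets. Let $J$ be the set of the others. Let $\rho(\ga_0)$
be a $D$-cycle. Let $\rho(\ga_1),\rho(\ga_2)$ act on $J$ as an arbitrary
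generating pair of $\Sym(J)$. They fix the exceptional sheets, except that in
Case III $\rho(\ga_1)$ permutes them cyclically. We leave $\rho(\ga_3)$ and
$\rho(\ga_4)$ arbitrary for now. This defines a connected cover $Y\to T$.

\medskip
{\bf Step 5:} Splicing.

Take the disjoint union of $C$, of $Y$ and the blocks, and of the mirror images
of $Y$ and the blocks. It is a real cover of degree $n$. Each splice below is
performed together with its mirror image.

In Case III, the exceptional sheets contain a non-separating curve of degree $k$
over $\eta$. Splice it with the remaining curve of $P$.

In Cases I and II, each triple of cycles gives three vertices $p',v,p$ of $Y$.
Its exceptional sheet contains lifts $p'\to v\to p$ of the distinguished arcs.
\begin{itemize}
\item For a long part which is not a half part, splice these two arcs. Then
splice in its dominoes one at a time, always along one of the two newest seams.
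In Case II the lowered part also receives the dominoes of $C$.
\item For a half part, start from the loop of its hub. Splice in, in the same
way, its dominoes and its arc or arcs $v\to p$. Finally splice each of its arcs
$p'\to v$ with the mirror image of that arc.
\end{itemize}

Call the result $Z$. By Lemma~\ref{lem.splice}, $Z$ is real and $e(Z)=e(C)$.
Each hub has become a vertex of degree $q$. The lowered part has given two
vertices of degree $q$. Every other part which is not a half part has given two
vertices whose degree is that part. The remaining vertices are those of $C$. It
follows that the $g_i$ are even and satisfy (2)--(4) of
Proposition~\ref{prop.main}.

The cover $Z$ is connected. Indeed, $Y$, the blocks and their mirror images stay
connected when they are slit, because their slits form forests or single
non-separating curves. Each splice uses a slit in one of these pieces, and so it
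joins both sides of the other slit to that piece. Every block is attached in
this way to $Y$, and every component of $C$ to both $Y$ and $\bar Y$.

\subsection{The Monodromy Group}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
It remains to choose $\rho(\ga_3),\rho(\ga_4)$ so that the monodromy group $G$
of $Z$ contains $A_n$, and to count the covers. Let $u,\omega,\omega'$ be as in
Lemma~\ref{lem.word}, and put $A=\{\al\}\times J\subset Z$.

\medskip
{\bf Step 1:} An element supported in $A$.

Let $Z_0$ be the cover obtained with $\rho(\ga_3)=\rho(\ga_4)=1$, and let $t$ be
the order of $u$ on $Z_0$. The primes dividing $t$ have sum at most $n$. So there
is a prime $\ell=o(n)$ which does not divide $t$.

The word $\omega'$ belongs to a basis of a subgroup of some fixed finite index
$h$ in $\langle\ga_3,\ga_4\rangle$. Map this subgroup onto $\mathbb Z/\ell$,
sending $\omega'$ to $1$. The cosets of the kernel form a
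$\langle\ga_3,\ga_4\rangle$-set $\Omega$ of size $h\ell=o(n)$, on which
$\omega'$ has an $\ell$-cycle.

Let $R$ bound the number of cuts crossed by any lift of $u$ to $T\sqcup\bar T$,
and by the lifts at $\al$ of a finite generating set of $F_\al$. The
permutations of the cuts other than $\ga_3,\ga_4$ make the set of sheets into a
labelled graph of bounded valency. All but $o(n)$ sheets are at distance more
than $3R$ from the exceptional ones, and rooted balls of radius $R$ have
boundedly many isomorphism types. Since $D/n$ is bounded away from zero, we can
choose $|\Omega|$ such sheets, the \emph{centres}, at mutual distances more than
$2R$ and with isomorphic balls of radius $R$.

Identify the union of these balls with $\mathcal B\times\Omega$, where
$\mathcal B$ is one of them. Let $\rho(\ga_3),\rho(\ga_4)$ act through the second
factor, and fix all other sheets. This defines $Z$. Crossing $\ga_3$ or $\ga_4$
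does not change the distance to the set of centres.

Let $S$ be the set of points of the fibre which lie in sheets within distance
$2R$ of a centre, or in their mirror images. A lift of $u$ starting in $S$ meets
no exceptional sheet, so its end is determined by its crossing word. By
Lemma~\ref{lem.word}, $u$ fixes $S$ pointwise in $Z_0$, and it fixes
$S\smallsetminus A$ pointwise in $Z$. On the points of $A$ in the centres, $u$
acts in $Z$ as $\omega'$ acts on $\Omega$, because by Lemma~\ref{lem.word}(2)
the coordinate in $\mathcal B$ returns to the root.

A lift of $u$ starting outside $S$ never enters the balls or their mirror
images, as one sees by following it backwards. So outside $S$ the element $u$
acts in the same way in $Z$ and in $Z_0$. Therefore $u^t$ acts on $Z$ as a
permutation supported in $A$. It is non-trivial, since $\ell\nmid t$.

\medskip
{\bf Step 2:} Primitivity.

Choose closed paths $h_1,h_2$ at $\al$ such that $h_j$ crosses $\ga_j$ once and
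crosses no other cut. As elements of $F$ they preserve $A$, and they generate
$\Sym(A)$ on it. By Step 1, the elements of $G$ supported in $A$ form a
non-trivial normal subgroup of $\Sym(A)$. Hence $G$ contains every $3$-cycle on
$A$.

Suppose that $G$ preserves a non-trivial partition of the fibre. The support of
a $3$-cycle lies in one class, so $A$ lies in one class. The generators of
$F_\al$ send a point of $A$ in a centre to points of $A$, so $F_\al$ stabilizes
this class. As $F_\al$ is maximal in $F$, it is the whole stabilizer. We obtain
a map of covers $\pi\colon Z\to T$ with $\pi(A)=\{\al\}$.

In Case III this contradicts~\eqref{eq.kill}. In Cases I and II, the surface $Y$
stays connected when slit, so $\pi$ agrees on it with the projection $Y\to T$.
The first large entry has a long part which is not a half part: if it is of odd
kind, then $k(q)\ge10$ and there are at most $8$ hubs. One seam of the first
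splice made for this part has survived. It joins a side of a lift of
$p_i'\to v_i$ to a side of a lift of $v_i\to p_i$. So $\pi$ maps it onto two
different arcs of $T$, which is absurd.

Thus $G$ is primitive. It contains a $3$-cycle and has even generators, so
$G=A_n$ by Theorem~\ref{thm.Jo}.

\medskip
{\bf Step 3:} Counting.

The estimates above are uniform in the generating pair of $\Sym(J)$. For large
$n$ there are at least $|J|!/2$ such pairs up to conjugacy. Each of them occurs
as the action of $h_1,h_2$ on one of the at most $n$ orbits of
$\langle h_1,h_2\rangle$ in the corresponding cover $Z$. So we obtain at least
$|J|!/(2n)$ isomorphism classes of $F$-sets. This is at least $(n!)^c$ for some
$c>0$, because $|J|/n$ is bounded away from zero.
\end{proof}

\subsection{Beauville Structures}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Consider the sequence of counterexamples of Section~\ref{sect.choose}, and run
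Algorithm~\ref{alg}. Choose $e_0$ with $(-1)^{(n-e_0)/2}=\epsilon$.

Apply Proposition~\ref{prop.main} to $\tau_1$. For a small entry, forbid the
numbers $rk(r)$ of the large entries of $\tau_2$, at the primes dividing that
small entry. Then apply it to $\tau_2$, forbidding in the same way the numbers
$s_\ell$ of the three permutations just obtained.

The two covers give generating triples of $A_n$, of types $\tau_1$ and $\tau_2$.
They satisfy~\eqref{eq.disj}: for two large entries this follows from
Algorithm~\ref{alg}, and otherwise from the forbidden values. The involutions
$\sigma_1,\sigma_2$ of the two real covers invert $x_i$ and $y_i$, and both have
sign $\epsilon$. So the structure is strongly real.

By the uniqueness of the minimal realization~\cite{Cat}, a Beauville surface
determines its two curves with their group actions, up to order and up to
automorphisms of the group. Each curve determines the $F$-set up to a
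renumbering of the three branch points. Hence at most $12$ of the covers of type
$\tau_1$ give the same surface. After decreasing $c$, the conclusion holds along
a subsequence of the counterexamples, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
(1) Let $n=12p-1$. An element of order $p$ has at most $11$ cycles of length
$p$. It has at least two fixed points, so its class in $A_n$ is determined by
the number of these cycles. In a Beauville structure, one of $z_1,z_2$ therefore
has at most $10$ cycles of length $p$, and so at least $2p+9$ cycles in all. The
corresponding connected cover has at least
\[ \frac n2+\frac n3+2p+9>n+2 \]
vertices, contrary to~\eqref{eq.RH}.

(2) By Vinogradov's Theorem, $n=p_1+p_2+p_3$ with distinct primes $p_j>7$. Put
$m=p_1p_2p_3$, $\tau_1=(m,n,n)$ and $\tau_2=(2,3,7)$. Theorem~\ref{thm.Bo} gives
a transitive triple with shapes $(p_1,p_2,p_3)$, $(n)$, $(n)$. It is primitive
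because $n$ is prime, and a power of its first element is a $p_1$-cycle. So it
generates $A_n$, by Theorem~\ref{thm.Jo}. A generating triple of type $\tau_2$
exists by~\cite{Co}. The orders in the two triples are coprime, so they form a
Beauville structure.

In any structure of this type, $x_1$ has shape $(p_1,p_2,p_3)$ and $y_1$ is an
$n$-cycle. An automorphism inverting both is conjugation by some
$\sigma\in S_n$. This permutation preserves and reverses each of the three odd
cycles of $x_1$, so it has three fixed points. It also reverses the odd cycle
$y_1$, so it has exactly one. This contradiction completes the proof.
\end{proof}

\end{document}
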